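\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\title[Weak-type $(1,1)$ estimates for the wave equation]{A short proof of the weak-type $(1,1)$ estimates for the wave equation on $ax+b$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wk}{L^1\to L^{1,\infty}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $L$ be the distinguished Laplacian on the $ax+b$ group $G=\R_+\ltimes\R^n$, and let $u$ solve $u_{tt}+Lu=0$ with Cauchy data $(f,g)$. Wang and Yan proved that, for $t\neq0$ and with respect to the right Haar measure,
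\[
\|u(t,\cdot)\|_{L^{1,\infty}}\leq C\,(1+|t|)\big(\|(\Id+L)^{\alpha_0/2}f\|_{L^1}+\|(\Id+L)^{\alpha_1/2}g\|_{L^1}\big)
\]
exactly when $\alpha_0\geq n/2$ and $\alpha_1\geq n/2-1$, and that the factor $1+|t|$ is optimal. We give a short, self-contained proof of the whole statement. It rests on the Euclidean Poisson kernel and on Kolmogorov's inequality for the Hilbert transform on the line. Neither spherical analysis nor Calder\'on--Zygmund theory on $G$ is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

For $n\geq1$, the $ax+b$ group $G=\R_+\ltimes\R^n$ is the upper half-space with the multiplication
\[
(x,y)\cdot(x',y')=(xx',\,y+xy').
\]
All function spaces on $G$ are taken with respect to the right Haar measure $\d\rho=x^{-1}\,\d x\,\d y$. The distinguished Laplacian
\[
L=-(x\partial_x)^2-x^2\Delta_y
\]
is nonnegative and essentially self-adjoint on $C_c^\infty(G)\subset L^2(G)$; see \cite{NeSt}. We study the Cauchy problem
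\begin{align}\label{wave}
\partial_t^2u+Lu=0,\qquad u|_{t=0}=f,\qquad \partial_tu|_{t=0}=g,
\end{align}
whose solution is $u(t,\cdot)=\cos(t\sqrt L)f+L^{-1/2}\sin(t\sqrt L)g$.

M\"uller and Thiele \cite{MuTh} proved $L^p$ Sobolev estimates for \eqref{wave} above the critical regularity, with constants that grow at most linearly in time. For $p=1$ this rate is sharp, by a result of Akylzhanov, Kuznetsova, Ruzhansky and Zhang \cite{AKRZ}. Wang and Yan reached the critical regularity, first in $L^p$ for $1<p<\infty$ and in the Hardy space \cite{WaYa1}, and then in weak $L^1$ \cite{WaYa2}. The purpose of this note is to give a simpler proof of the last result, which reads as follows.

\begin{theorem}[Wang and Yan \cite{WaYa2}]\label{main}
Let $\alpha_0,\alpha_1\in\R$ and $t\in\R\setminus\{0\}$. Consider, for solutions of \eqref{wave}, the inequality
\begin{align}\label{est}
\|u(t,\cdot)\|_{L^{1,\infty}(G)}\leq C(t)\big(\|(\Id+L)^{\alpha_0/2}f\|_{L^1(G)}+\|(\Id+L)^{\alpha_1/2}g\|_{L^1(G)}\big).
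\end{align}
\begin{enumerate}
\item[\rm(a)] If $\alpha_0\geq n/2$ and $\alpha_1\geq n/2-1$, then \eqref{est} holds with $C(t)=C\,(1+|t|)$, where $C$ depends only on $n,\alpha_0,\alpha_1$.
\item[\rm(b)] If \eqref{est} holds with some finite $C(t)$, then $\alpha_0\geq n/2$ and $\alpha_1\geq n/2-1$.
\item[\rm(c)] Every constant for which \eqref{est} holds satisfies $C(t)\geq c\,(1+|t|)$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

The Euclidean estimate is due to Tao \cite{Ta}, who factored the propagator into a singular integral and an average over a sphere. The proof in \cite{WaYa2} carries this scheme over to $G$, drawing also on Peral \cite{Pe}. It uses asymptotic expansions of the spherical functions and of their derivatives, the kernel estimates of \cite{MuTh}, the nondoubling Calder\'on--Zygmund theory and the multiplier theorem of Hebisch and Steger \cite{HeSt}, and bounds for adjoint Riesz transforms. Part (b) is deduced there from \cite{WaYa1}.
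\smallskip

We replace these tools by two observations. First, $x^{-2}(\partial_\theta^2-L)$ is the Laplacian of $\R^{n+2}$ in cylindrical coordinates. The Poisson integral of a Euclidean half-space therefore gives an elementary kernel for
\[
\frac{\sinh((\pi-\theta)\sqrt L)}{\sinh(\pi\sqrt L)},\qquad 0<\Re\theta<\pi.
\]
Integrating in $\Re\theta$, with $\Im\theta=t$, produces both critical propagators at once. Up to an integrable error, the resulting kernel is a simple pole along a sphere. Second, on each line parallel to the $y_1$-axis such a pole has the form $1/(y_1^2+h^2)$ with $h$ complex. This function is the sum of an integrable function and the Hilbert transform of another, both of norm at most $\pi/|h|$. Thus the only singular integral needed is the Hilbert transform in the variable $y_1$. The argument makes no distinction between small and large times, or between even and odd $n$.

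We keep from \cite{Ta,WaYa2} the idea of composing a weak-type operator with an $L^1$-bounded one. The kernel mentioned above is known on hyperbolic space (see \cite{ZAE}), and the representation of wave operators through complex-time Poisson operators is a familiar device (see \cite{CGM}). We have not seen the reduction to a single Hilbert transform used for this problem. The method of \cite{WaYa2} also applies to arbitrary even symbols of the critical order in place of the Bessel potentials. That extension is not part of Theorem \ref{main}, and we do not reprove it.

Apart from the spectral theorem and the Euclidean Poisson integral, we quote only Kolmogorov's inequality and, for part (c), the Marcinkiewicz and Riesz--Thorin theorems; see \cite{Gr}.
\smallskip

Section \ref{sec2} computes the Poisson kernel and its $L^1$ norm. Section \ref{sec3} contains the weak-type bound, and Section \ref{sec4} derives Theorem \ref{main}.

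\section{Preliminaries}\label{sec2}

We write $\|T\|_{\wk}$ for the least $N$ such that $\|Tf\|_{L^{1,\infty}}\leq N\|f\|_{L^1}$ for all $f\in L^1(G)\cap L^2(G)$ in the domain of $T$. Complex powers are principal powers, and $\widehat f(\xi)=\int f(y)\e^{-\i y\cdot\xi}\,\d y$. In Sections \ref{sec2} and \ref{sec3}, constants depend only on $n$ unless we say otherwise.

\subsection{Convolution operators on \texorpdfstring{$G$}{G}}
In the coordinates $(s,y)=(\log x,y)$ we have $\d\rho=\d s\,\d y$ and $L=-\partial_s^2-\e^{2s}\Delta_y$. For $k\in L^1(\R\times\R^n)$ put
\[
T_kf(s,y)=\int_{\R\times\R^n}k(v,\eta)\,f(s+v,\,y-\e^{s+v/2}\eta)\,\d v\,\d\eta.
\]
For fixed $(v,\eta)$, the map $(s,y)\mapsto(s+v,y-\e^{s+v/2}\eta)$ preserves $\d\rho$. Hence
\begin{align}\label{young}
\|T_k\|_{L^p\to L^p}\leq\|k\|_{L^1},\qquad 1\leq p\leq\infty.
\end{align}
For $v\in\R$ and $\eta\in\R^\ell$, where $\ell\geq0$, set
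\[
r=r(v,\eta)=\big(4\sinh^2(v/2)+|\eta|^2\big)^{1/2}.
\]
The logarithm in the next lemma accounts for the factor $1+|t|$ in the theorem.

\begin{lemma}\label{radial}
Let $R>0$, and let $F\geq0$ be a Borel function on $[0,\infty)$. Then
\[
\int_{\R\times\R^\ell}F(r/R)\,\d v\,\d\eta\leq C_\ell\,\frac{R^{\ell+1}\log(2+R)}{1+R}\Big(\sup_{[0,1/2]}F+\int_{1/2}^\infty F(\varrho)\,\varrho^\ell\,\d\varrho\Big).
\]
\end{lemma}

\begin{proof}
The substitution $(2\sinh(v/2),\eta)=R\zeta$, with $\zeta=(\zeta_0,\dots,\zeta_\ell)$, turns the left side into
\[
R^{\ell+1}\int_{\R^{\ell+1}}F(|\zeta|)\,w(\zeta)\,\d\zeta,\qquad w(\zeta)=(1+R^2\zeta_0^2/4)^{-1/2}.
\]
Integrating in $\zeta_0$, we see that the mean of $w$ over the ball $|\zeta|\leq1/2$ is at most $C_\ell\log(2+R)/(1+R)$. Since $w$ is nonincreasing along rays from the origin, the same bound holds for its mean over each sphere $|\zeta|=\varrho\geq1/2$. Now use polar coordinates.
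\end{proof}

\subsection{The Poisson kernel}
For $\theta=\sigma+\i t$ with $0<\sigma<\pi$ and $t\in\R$, define
\[
p_\theta(\lambda)=\frac{\sinh((\pi-\theta)\lambda)}{\sinh(\pi\lambda)},\qquad
k_\theta(v,\eta)=\frac{c_n\sin\theta}{(r^2+b_\theta)^{n/2+1}},
\]
where $(v,\eta)\in\R\times\R^n$, $c_n=\Gamma(n/2+1)\pi^{-n/2-1}$ and
\[
b_\theta=2-2\cos\theta=4\sin^2(\theta/2).
\]
The link with the wave equation is the identity
\begin{align}\label{link}
p_{\sigma+\i t}(\lambda)=q_\sigma^0(\lambda)\cos(t\lambda)-\i\,q_\sigma^1(\lambda)\,\frac{\sin(t\lambda)}{\lambda},
\end{align}
in which
\[
q_\sigma^0(\lambda)=p_\sigma(\lambda),\qquad q_\sigma^1(\lambda)=\frac{\lambda\cosh((\pi-\sigma)\lambda)}{\sinh(\pi\lambda)}.
\]
In particular $|p_{\sigma+\i t}(\lambda)|\leq1+|\sin(t\lambda)\coth(\pi\lambda)|\leq2+|t|$. The functions $q^j_\sigma(\lambda)$ are positive, even in $\lambda$, and smooth on $[0,1]\times\R$. Writing them in terms of exponentials, we find
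\begin{align}\label{asym}
q_\sigma^j(\lambda)=\lambda^j\e^{-\sigma\lambda}+O(\e^{-\lambda}),\qquad\lambda\geq1,\quad j=0,1,
\end{align}
uniformly in $0<\sigma\leq1$. Each $\lambda$-derivative of the error term is also $O(\e^{-\lambda})$.

The number $2\sin(\theta/2)$ has real part $2\sin(\sigma/2)\cosh(t/2)>0$ and imaginary part $2\cos(\sigma/2)\sinh(t/2)$. So it equals $R\e^{\i\beta}$, where $|\beta|<\pi/2$ and
\begin{align}\label{polar}
R^2=|b_\theta|=4\sin^2\frac\sigma2+4\sinh^2\frac t2,\qquad
\frac1{\cos\beta}\leq1+|\tan\beta|\leq1+\frac{2\tanh|t|}{\sigma}.
\end{align}
We also note that, for $\varrho\geq0$,
\begin{align}\label{modulus}
|\varrho^2+\e^{2\i\beta}|^2=(\varrho^2-1)^2+4\varrho^2\cos^2\beta\geq(\varrho^2+1)^2\cos^2\beta.
\end{align}

\begin{lemma}\label{norm}
For $0<\sigma<\pi$ and $t\in\R$,
\[
\|k_{\sigma+\i t}\|_{L^1}\leq C\,(1+|t|)\Big(1+\frac{\tanh|t|}{\sigma}\Big)^{n/2}.
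\]
\end{lemma}

\begin{proof}
Since $|\sin\theta|=R\,|\cos(\theta/2)|\leq R(1+R)$, we have
\[
|k_\theta|\leq c_n(1+R)R^{-n-1}F(r/R),\qquad F(\varrho)=|\varrho^2+\e^{2\i\beta}|^{-n/2-1}.
\]
By the equality in \eqref{modulus}, $F\leq C$ on $[0,1/2]$, and
\[
\int_{1/2}^\infty F(\varrho)\varrho^n\,\d\varrho\leq C\int_{1/2}^\infty\frac{\varrho^{n/2-1}\,\d\varrho}{(|\varrho-1|+\cos\beta)^{n/2+1}}\leq C(\cos\beta)^{-n/2}.
\]
Lemma \ref{radial} gives $\|k_\theta\|_{L^1}\leq C\log(2+R)(\cos\beta)^{-n/2}$, and \eqref{polar} finishes the proof.
\end{proof}

\begin{lemma}\label{poisson}
If $0<\Re\theta<\pi$, then $p_\theta(\sqrt L)=T_{k_\theta}$.
\end{lemma}

\begin{proof}
By Lemma \ref{norm} and Cauchy's formula, $\theta\mapsto k_\theta$ is holomorphic with values in $L^1$. Both sides of the identity are therefore holomorphic in $\theta$, and we may take $\theta$ real.

Let $f\in C_c^\infty(G)$ and $U(\theta)=T_{k_\theta}f$. In the original coordinates, the substitution $x'=x\e^v$, $y'=y-\sqrt{xx'}\,\eta$ gives
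\[
U(\theta)(x,y)=c_n\int_0^\infty\!\!\int_{\R^n}\frac{x\sin\theta\,f(x',y')\,\d y'\,\d x'}{\big((x\sin\theta)^2+(x\cos\theta-x')^2+|y-y'|^2\big)^{n/2+1}}.
\]
This is the Euclidean Poisson integral of $f$, extended by zero to $\R^{1+n}$, at the point of height $x\sin\theta$ above $(x\cos\theta,y)$. The Laplacian of $\R^{n+2}$ in the coordinates $(x,\theta,y)$ is $x^{-2}(\partial_\theta^2-L)$. Hence $U''=LU$ in the sense of distributions, and essential self-adjointness shows that $U(\theta)$ is in the domain of $L$. Moreover $U(\theta)\to f$ as $\theta\to0$ and $U(\theta)\to0$ as $\theta\to\pi$, pointwise on $G$. These limits also hold weakly in $L^2(G)$, since $U$ is bounded there by \eqref{young} and Lemma \ref{norm}.

Let $\Pi=\mathbf 1_{[0,N]}(L)$. On the range of $\Pi$ the operator $L$ is bounded, so $(\Pi U)''=L\,\Pi U$ gives
\[
\Pi U(\theta)=\cosh((\pi-\theta)\sqrt L)f_0+\frac{\sinh((\pi-\theta)\sqrt L)}{\sqrt L}f_1
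\]
for some $f_0,f_1$ in that range. The two boundary values force $f_0=0$ and $\Pi U(\theta)=p_\theta(\sqrt L)\Pi f$. Let $N\to\infty$.
\end{proof}

\subsection{Multipliers of negative order}
Let $S^a$ be the space of $\psi\in C^\infty(\R)$ with $|\psi^{(l)}(\lambda)|\leq C_l(1+|\lambda|)^{a-l}$ for all $l\geq0$. The following fact is well known (compare \cite{He,HeSt,MuTh}). We include the usual Fourier synthesis argument, which is short once Lemmas \ref{norm} and \ref{poisson} are available.

\begin{lemma}\label{mult}
If $\delta>0$ and $\psi\in S^{-\delta}$ is even, then $\psi(\sqrt L)$ is bounded on $L^1(G)$. The bound is uniform for $\psi$ in a bounded subset of $S^{-\delta}$.
\end{lemma}

\begin{proof}
Use an even dyadic partition of unity to write $\psi=\sum_{\nu\geq0}\psi_\nu$, with $\psi_0$ supported in $[-2,2]$ and $\psi_\nu$ supported in $\{2^{\nu-1}\leq|\lambda|\leq2^{\nu+1}\}$ for $\nu\geq1$. Put $\sigma=2^{-\nu}$ and $\Phi_\nu(\lambda)=\psi_\nu(\lambda/\sigma)/p_\sigma(\lambda/\sigma)$. The positive functions $p_\sigma(\lambda/\sigma)$ tend to $\e^{-|\lambda|}$ in $C^\infty(\{1/2\leq|\lambda|\leq2\})$ as $\sigma\to0$. So the even functions $2^{\nu\delta}\Phi_\nu$ are bounded in $C_c^\infty([-2,2])$. By Fourier inversion and \eqref{link}, whose sine term is odd in $t$,
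\[
\psi_\nu(\lambda)=\Phi_\nu(\sigma\lambda)\,p_\sigma(\lambda)=\frac1{2\pi}\int_\R\widehat{\Phi_\nu}(a)\,p_{\sigma+\i\sigma a}(\lambda)\,\d a.
\]
Lemmas \ref{norm} and \ref{poisson} now give
\[
\|\psi_\nu(\sqrt L)\|_{L^1\to L^1}\leq C\int_\R|\widehat{\Phi_\nu}(a)|\,(1+|a|)^{n/2+1}\,\d a\leq C_\psi2^{-\nu\delta},
\]
where $C_\psi$ is controlled by finitely many seminorms of $\psi$. Sum over $\nu$.
\end{proof}

\section{The key estimate}\label{sec3}

This section is devoted to the operator
\[
A_t=\int_0^1\sigma^{n/2-1}p_{\sigma+\i t}(\sqrt L)\,\d\sigma,
\]
which is bounded on $L^2(G)$ and serves as a substitute for $L^{-n/4}\e^{-\i t\sqrt L}$.

\begin{proposition}\label{key}
For all $t\neq0$ we have $\|A_t\|_{\wk}\leq C\,(1+|t|)$.
\end{proposition}

We first treat a kernel with a simple pole. Write $\eta=(\eta_1,\eta')\in\R\times\R^{n-1}$ and $r'=r(v,\eta')$, so that $r^2=\eta_1^2+r'^2$. When $n=1$ the variable $\eta'$ is absent.

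\begin{lemma}\label{pole}
Let $\Omega\subset\R\times\R^{n-1}$ be a bounded Borel set, let $\Im b>0$, and put $k(v,\eta)=\mathbf 1_\Omega(v,\eta')/(r^2+b)$. Then
\[
\|T_k\|_{\wk}\leq C\int_\Omega|r'^2+b|^{-1/2}\,\d v\,\d\eta'.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert transform in the variable $y_1$, with multiplier $-\i\sgn\xi_1$. Kolmogorov's inequality states that $\gamma\,|\{|H\varphi|>\gamma\}|\leq C\|\varphi\|_{L^1(\R)}$ for the Hilbert transform $H$ on $\R$ and all $\gamma>0$. Applying it on each line and integrating in $(s,y_2,\dots,y_n)$, we get $\|\mathcal H\|_{\wk}\leq C$ on $G$.

Note that $k\in L^1$. For $(v,\eta')\in\Omega$ put $h=h_1+\i h_2=(r'^2+b)^{1/2}$, so that $h_1>0$. The Fourier transform of $\eta_1\mapsto k(v,\eta)=1/(\eta_1^2+h^2)$ is
\[
\frac\pi h\e^{-h|\xi_1|}=\frac\pi h\e^{-h_1|\xi_1|}\cos(h_2\xi_1)-\i\sgn\xi_1\cdot\frac\pi h\e^{-h_1|\xi_1|}\sin(h_2\xi_1).
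\]
The functions $\e^{-h_1|\xi_1|\pm\i h_2\xi_1}$ are Fourier transforms of translated Poisson kernels on $\R$, which have $L^1$ norm one. Hence, with hats denoting the Fourier transform in $\eta$,
\[
\widehat k=\widehat{k^0}-\i\sgn\xi_1\,\widehat{k^1},\qquad\text{where}\quad\|k^0\|_{L^1},\,\|k^1\|_{L^1}\leq\pi\int_\Omega|h|^{-1}\,\d v\,\d\eta'.
\]
For every integrable kernel $\kappa$, the Fourier transform of $T_\kappa f$ in $y$ is
\[
\widehat{T_\kappa f}(s,\xi)=\int_\R\widehat\kappa(v,\e^{s+v/2}\xi)\,\widehat f(s+v,\xi)\,\d v.
\]
The dilation by $\e^{s+v/2}$ does not change $\sgn\xi_1$. Therefore $T_k=T_{k^0}+\mathcal HT_{k^1}$, and the lemma follows from \eqref{young}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Since $A_{-t}f=\overline{A_t\bar f}$, we may assume $t>0$. Put $\tau=\tanh t$, take $0<\varepsilon\leq\tau/2$, and set
\[
\theta=\varepsilon+\i t,\qquad K=\int_0^1\sigma^{n/2-1}k_{\theta+\sigma}\,\d\sigma.
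\]
As $\varepsilon\to0$, the multiplier of $T_K$ converges boundedly to that of $A_t$, so $T_Kf\to A_tf$ in $L^2(G)$. It is thus enough to prove $\|T_K\|_{\wk}\leq C(1+t)$ uniformly in $\varepsilon$.
\smallskip

\noindent\textbf{Step 1: changing the weight.} Let
\[
\phi(\sigma)=\frac{b_{\theta+\sigma}-b_\theta}{2\sin\theta}=\sin\sigma+(1-\cos\sigma)\cot\theta,\qquad
K_0=\int_0^\tau\phi(\sigma)^{n/2-1}k_{\theta+\sigma}\,\d\sigma.
\]
We have $|\cot\theta|\leq\coth t=1/\tau$. So, for $0<\sigma\leq\tau$,
\[
\Big|\frac{\phi(\sigma)}\sigma-1\Big|\leq\frac{\sigma^2}6+\frac\sigma{2\tau}\leq\frac{2\sigma}{3\tau},
\quad\text{and hence}\quad
|\phi(\sigma)^{n/2-1}-\sigma^{n/2-1}|\leq C\,\frac{\sigma^{n/2}}\tau.
\]
By Lemma \ref{norm},
\begin{align}\label{error}
\|K-K_0\|_{L^1}\leq C(1+t)\Big(\int_0^\tau\frac{\sigma^{n/2}}\tau\Big(\frac\tau\sigma\Big)^{n/2}\d\sigma+\int_\tau^1\sigma^{n/2-1}\,\d\sigma\Big)\leq C(1+t).
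\end{align}

\noindent\textbf{Step 2: computing $K_0$.} For $0<\sigma\leq\tau$ put
\[
z_\sigma=\frac{b_{\theta+\sigma}-b_\theta}{r^2+b_{\theta+\sigma}}=1-\frac{r^2+b_\theta}{r^2+b_{\theta+\sigma}}.
\]
Here $\Im b_{\theta+\sigma}=2\sin(\varepsilon+\sigma)\sinh t$ is positive and increasing in $\sigma$, because $\varepsilon+\tau<\pi/2$. Thus $b_{\theta+\sigma}-b_\theta$, $r^2+b_{\theta+\sigma}$ and $\sin\theta$ all lie in the open upper half-plane. Principal powers of quotients of these numbers are therefore the quotients of their principal powers. Since $\partial_\sigma b_{\theta+\sigma}=2\sin(\theta+\sigma)$, we obtain
\[
\partial_\sigma\big(z_\sigma^{n/2}\big)=\frac n{c_n}(2\sin\theta)^{n/2-1}(r^2+b_\theta)\,\phi(\sigma)^{n/2-1}k_{\theta+\sigma}.
\]
As $z_0=0$, integration gives
\begin{align}\label{exact}
K_0=\frac{c_n}n(2\sin\theta)^{1-n/2}M,\qquad M=\frac{z_\tau^{n/2}}{r^2+b_\theta}.
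\end{align}

\noindent\textbf{Step 3: isolating the pole.} Let $R=|b_\theta|^{1/2}$. Since $\varepsilon+\tau\leq3t/2$, it follows from \eqref{polar} and from $|\sin\theta|^2=\sin^2\varepsilon+\sinh^2t$ that
\begin{align}\label{sizes}
R\sim|b_{\theta+\tau}|^{1/2}\sim\sinh(t/2),\qquad|\sin\theta|\sim\sinh t\sim R(1+R).
\end{align}
For the parameter $\theta+\tau$, \eqref{polar} gives $\cos\beta\geq1/3$. So $|r^2+b_{\theta+\tau}|\geq c\,(r^2+R^2)$ by \eqref{modulus}, and $|z_\tau|\leq CR^2/(r^2+R^2)$. In particular $z_\tau$ is bounded, whence $|z_\tau^{n/2}-1|\leq C|z_\tau-1|$.

Let $\Omega=\{(v,\eta'):r'\leq2R\}$ and write
\[
M=\frac{\mathbf 1_\Omega(v,\eta')}{r^2+b_\theta}+E.
\]
If $r'\leq2R$, then
\[
|E|\leq\frac{C|z_\tau-1|}{|r^2+b_\theta|}=\frac C{|r^2+b_{\theta+\tau}|}\leq\frac C{\eta_1^2+R^2},\qquad\text{so}\quad\int_\R|E|\,\d\eta_1\leq\frac CR.
\]
If $r'>2R$, then $|r^2+b_\theta|\geq3r^2/4$, and
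\[
|E|\leq CR^nr^{-n-2},\qquad\text{so}\quad\int_\R|E|\,\d\eta_1\leq\frac{CR^n}{r'^{\,n+1}}.
\]
Apply \eqref{young} to $E$, and apply Lemma \ref{pole} to the pole, using $|r'^2+b_\theta|\geq|r'^2-R^2|$. This yields
\[
\|T_M\|_{\wk}\leq\frac CR\int_{\R\times\R^{n-1}}F(r'/R)\,\d v\,\d\eta',\qquad
F(\varrho)=\begin{cases}|\varrho^2-1|^{-1/2},&\varrho\leq2,\\ \varrho^{-n-1},&\varrho>2.\end{cases}
\]
By Lemma \ref{radial} with $\ell=n-1$, the right side is at most $CR^{n-1}\log(2+R)/(1+R)$. Hence, by \eqref{exact} and \eqref{sizes},
\[
\|T_{K_0}\|_{\wk}\leq C\Big(\frac R{1+R}\Big)^{n/2}\log(2+R)\leq C(1+t).
\]
Together with \eqref{error} and \eqref{young}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Set
\[
W_0(t)=(\Id+L)^{-\alpha_0/2}\cos(t\sqrt L),\qquad W_1(t)=(\Id+L)^{-\alpha_1/2}\,\frac{\sin(t\sqrt L)}{\sqrt L}.
\]
The best constant in \eqref{est} is comparable to $\max_{j=0,1}\|W_j(t)\|_{\wk}$. We begin with the upper bound.

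\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
For $j=0,1$ let $m_j(\lambda)=\int_0^1\sigma^{n/2-1}q_\sigma^j(\lambda)\,\d\sigma$. This function is smooth, even and positive. By \eqref{asym},
\[
m_j(\lambda)=\Gamma(n/2)\,\lambda^{j-n/2}+O(\e^{-\lambda/2}),\qquad\lambda\geq1,
\]
with the same bound for each derivative of the error. Put $\psi_j(\lambda)=(1+\lambda^2)^{-\alpha_j/2}/m_j(\lambda)$. If $\alpha_j>n/2-j$, then $\psi_j$ is a symbol of negative order. If $\alpha_j=n/2-j$, then $\psi_j-1/\Gamma(n/2)\in S^{-2}$. In both cases $\psi_j(\sqrt L)$ is bounded on $L^1(G)$, by Lemma \ref{mult}. Finally, \eqref{link} gives the exact factorizations
\[
W_0(t)=\frac{A_t+A_{-t}}2\,\psi_0(\sqrt L),\qquad W_1(t)=\frac{\i\,(A_t-A_{-t})}2\,\psi_1(\sqrt L).
\]
Since $\psi_j$ does not depend on $t$, the assertion follows from Proposition \ref{key}.
\end{proof}

To see that the indices cannot be lowered, we test the estimate on the Poisson kernel.

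\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
We may assume $t>0$, and constants may now depend on $t$ and $\alpha_j$. Suppose that $\|W_j(t)\|_{\wk}<\infty$ while $\alpha_j+j<n/2$. Choose $\gamma$ with $\max\{\alpha_j+j,0\}<\gamma<n/2$. By \eqref{asym}, the even functions $\sigma^\gamma(1+\lambda^2)^{\alpha_j/2}q_\sigma^j(\lambda)$, $0<\sigma\leq1$, are bounded in $S^{\alpha_j+j-\gamma}$. So Lemma \ref{mult} gives
\[
\|(\Id+L)^{\alpha_j/2}q_\sigma^j(\sqrt L)\|_{L^1\to L^1}\leq C\sigma^{-\gamma}.
\]
By \eqref{link} and Lemma \ref{poisson},
\[
W_j(t)(\Id+L)^{\alpha_j/2}q_\sigma^j(\sqrt L)=T_\kappa,\qquad
\kappa=\begin{cases}\Re k_{\sigma+\i t},&j=0,\\ -\Im k_{\sigma+\i t},&j=1.\end{cases}
\]
Thus $\|T_\kappa\|_{\wk}\leq C\sigma^{-\gamma}$. Apply $T_\kappa$ to an approximate identity at $(s,y)=(0,0)$. Since $\kappa$ is continuous, Fatou's lemma shows that
\begin{align}\label{upper}
\|\e^{-ns/2}\kappa(-s,\e^{-s/2}y)\|_{L^{1,\infty}(\d s\,\d y)}\leq C\sigma^{-\gamma}.
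\end{align}

The argument of $(a+\i)^{-n/2-1}$ is strictly monotone in $a\in\R$. We can therefore fix a compact interval $I$ of positive length on which neither the real nor the imaginary part of this function vanishes. Consider the shell of all $(v,\eta)$ such that
\[
r^2=2\cosh t-2+2\sigma a\sinh t\quad\text{for some }a\in I.
\]
For small $\sigma$ it lies in a fixed compact set and has measure at least $c\sigma$. On it we have $r^2+b_{\sigma+\i t}=2\sigma(a+\i)\sinh t+O(\sigma^2)$, so that, uniformly as $\sigma\to0$,
\[
\sigma^{n/2+1}k_{\sigma+\i t}=\frac{\i\,c_n\sinh t}{(2\sinh t)^{n/2+1}}\,(a+\i)^{-n/2-1}+o(1).
\]
Hence $|\kappa|\geq c\sigma^{-n/2-1}$ on the shell. On compact sets, both $\e^{-ns/2}$ and the Jacobian of $(s,y)\mapsto(-s,\e^{-s/2}y)$ are bounded above and below. So the left side of \eqref{upper} is at least $c\sigma^{-n/2}$. This is impossible for small $\sigma$, because $\gamma<n/2$.
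\end{proof}

It remains to consider the growth in time. For this we use the standard fact that the weak-type norm of a bounded self-adjoint operator dominates its $L^2$ norm.

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
By part (b), we have $\alpha_0\geq n/2$ and $\alpha_1\geq n/2-1$. So $W=W_j(t)$ is bounded and self-adjoint on $L^2(G)$. Let $N_1=\|W\|_{\wk}$ and $N_2=\|W\|_{L^2\to L^2}$. The Marcinkiewicz theorem gives $\|W\|_{L^{4/3}\to L^{4/3}}\leq C\sqrt{N_1N_2}$ with an absolute constant $C$. The same bound holds on $L^4$ by duality, and then on $L^2$ by the Riesz--Thorin theorem. Thus $N_2\leq C^2N_1$.

Next, $0$ belongs to the spectrum of $L$. Indeed, take nonzero $\chi\in C_c^\infty((-2,-1))$ and $\chi_1\in C_c^\infty(\R^n)$, and put $f_N(s,y)=\chi(s/N)\chi_1(y)$. Then
\[
\frac{\langle Lf_N,f_N\rangle}{\|f_N\|_{L^2}^2}=\frac{\|\partial_sf_N\|_{L^2}^2+\|\e^s\nabla_yf_N\|_{L^2}^2}{\|f_N\|_{L^2}^2}=O(N^{-2}+\e^{-2N})\longrightarrow0.
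\]
The multipliers of $W_0(t)$ and $W_1(t)$ are continuous, with values $1$ and $t$ at $\lambda=0$. Hence $N_2\geq1$ for $j=0$, and $N_2\geq|t|$ for $j=1$. We conclude that $C(t)\geq C^{-2}\max\{1,|t|\}$, which completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
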